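\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbf C}
\newcommand{\Zz}{\mathbf Z}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Linear stability of lattices of counter-rotating vortices]
{Linear stability of doubly periodic lattices of counter-rotating point vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the doubly periodic version of von K\'arm\'an's stability problem. Up to similarity, the arrays with two opposite point vortices per cell form a four-parameter family. We prove that exactly one of them, the honeycomb, is linearly stable under perturbations of every period. Although it is a saddle point of the energy, its perturbations obey a bound which is uniform in time and in the period. We also give an explicit criterion for stability under period doubling, which reduces to von K\'arm\'an's spacing ratio when one period tends to infinity.
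\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the stability of doubly periodic arrays of point vortices in an ideal planar fluid with zero mean vorticity. Vortices at $z_j\in\C/L$, with circulations $\Gamma_j$, $\sum\Gamma_j=0$, move according to
\begin{equation}\label{pv}
\frac{d\bar z_j}{dt}=\frac1{2\pi i}\sum_{k\ne j}\Gamma_kZ_L(z_j-z_k).
\end{equation}
Here $L$ is the lattice of periods and $Z_L$ is the periodic modification of the Weierstrass zeta function, see O'Neil, \cite{ON}, Stremler and Aref, \cite{SA}, and the survey \cite{ANSTV}. The question is whether such an array can be stable when the perturbations are allowed to have arbitrarily large periods. Questions of this type go back to Kelvin, \cite{Kel}, who proposed a periodic array of vortices as a model of a wave-carrying medium and left its stability undecided.

Let us recall what is known. For singly periodic arrays with two opposite vortices per period, von K\'arm\'an, \cite{Kar}, showed that the symmetric street is unstable, while the staggered street is spectrally stable for just one spacing ratio. Maue, \cite{Maue}, extended the analysis to oblique streets, and Kochin, \cite{Koc}, proved that the exceptional staggered street is nonlinearly unstable.

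For doubly periodic arrays, the classical reference is Tkachenko, \cite{T1,T2}. He computed the spectrum of a simple lattice of \emph{identical} vortices in terms of elliptic functions, and found the triangular lattice to be stable and the square lattice to be unstable. In that problem the fluid rotates as a whole, and stability comes from an extremum of the energy. Likewise, Roberts, \cite{Rob}, proved that a finite relative equilibrium of vortices of one sign is linearly stable exactly when it is a nondegenerate constrained minimum of the energy. For relations between the Morse index and stability when the signs are mixed, see Hu, Portaluri and Xing, \cite{HPX}.

When the mean vorticity is zero, the energy gives no such help, because its second variation changes sign when every displacement is turned through a right angle. Moreover, long waves destabilize the most familiar smooth periodic flows, such as the sinusoidal shear, \cite{MS,FSV}. The closest earlier work that we know of is that of Thess, \cite{Th}, who studied arrays of alternating vortices numerically. He found the pattern with triangular cells, which has the symmetry of our honeycomb, to be exceptionally stable. To our knowledge, no doubly periodic array of point vortices with zero mean vorticity has been proved to be linearly stable under perturbations of all periods.

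We prove that the honeycomb is such an array, and that it is the only one with two vortices per cell. For the stability, we construct a positive conserved quadratic form, different from the energy. Its positivity follows from the maximum principle in an equilateral triangle. For the uniqueness, we show that stability forces two transcendental curves in the space of Bloch parameters to coincide. An argument in the style of Ax, \cite{Ax}, shows that this can happen only along a straight line, which must then be an axis of symmetry. All our statements concern the linearized equations, and we make no claim about nonlinear stability.

The plan is the following. The lattices are described in Section \ref{sec:con}. In Section \ref{sec:res}, we linearize the equations and state the theorems. Section \ref{sec:pre} reduces the problem to a family of $2\times2$ matrices. The honeycomb is treated in Section \ref{sec:st}, and all other lattices in Section \ref{sec:un}.

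\section{Construction of the vortex lattices}\label{sec:con}
The material in this section is standard and serves to fix the notation. We refer to \cite{WW} for the Weierstrass functions $\wp,\zeta,\sigma$.

\subsection{The periodic zeta function}
Let $L\subset\C$ be a lattice with cell area $|L|$, and put $\rho_L=\pi/|L|$. By Legendre's relation, there is a constant $c_L$ such that $\zeta_L(z+\ga)-\zeta_L(z)=c_L\ga+\rho_L\bar\ga$ for $\ga\in L$. Thus
$$
Z_L(z)=\zeta_L(z)-c_Lz-\rho_L\bar z
$$
is odd and $L$-periodic. Away from $L$, it satisfies $\partial Z_L=-\wp_L-c_L$ and $\bar\partial Z_L=-\rho_L$. Since $Z_L-\zeta_L$ is additive, the addition theorems take the form
\begin{align}
Z(u+v)-Z(u)-Z(v)&=\frac12\,\frac{\wp'(u)-\wp'(v)}{\wp(u)-\wp(v)},\label{add1}\\
\big(Z(u+v)-Z(u)-Z(v)\big)^2&=\wp(u+v)+\wp(u)+\wp(v).\label{add2}
\end{align}

\subsection{Lattices with two vortices per cell}
Fix a lattice $\La$ and a point $d\notin\La$. Functions without a subscript refer to $\La$. We write $\om_1,\om_2,\om_3$ for its half-periods and $e_j=\wp(\om_j)$. The numbers $e_j$ are distinct and their sum is zero.

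The vortex lattice $(\La,d)$ has circulation $2\pi$ at the points of $\La$ and $-2\pi$ at the points of $d+\La$. For any $n\ge1$, we may view it as a system of $2n^2$ vortices on $\C/L$, $L=n\La$. We have
$$
\sum_{\ga\in\La/L}Z_L(z-\ga)=Z(z),
$$
because the difference of the two sides is entire, periodic and odd. Hence \eqref{pv} gives $\dot{\bar z}_j=-iZ(d)$ for all $j$. That is, the lattice translates rigidly, with a velocity independent of $n$.

Let $\xi=e^{2\pi i/3}$. We call $(\La,d)$ a \emph{honeycomb} if $\La$ is an equilateral triangular lattice and $d$ is the center of one of its triangles. The vortices then occupy the vertices of a regular hexagonal tiling, with alternating signs. For such a lattice, $Z(\xi z)=\bar\xi Z(z)$, $\wp(\xi z)=\xi\wp(z)$ and $\xi d\equiv d$ modulo $\La$. Therefore
\begin{equation}\label{hex}
c=g_2=0,\qquad Z(d)=\wp(d)=0.
\end{equation}
In particular, the honeycomb is at rest. Conversely, $g_2=0$ and $\wp(d)=0$ characterize it, since $\wp$ has only two zeros in a cell.

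\section{Results}\label{sec:res}
\subsection{The linear stability problem}
Write $\Gamma_j=2\pi\ve_j$, $\ve_j=\pm1$, and displace the $j$th vortex by $u_j$. The linearization of \eqref{pv} with $L=n\La$ is
$$
\dot{\bar u}_j=i\sum_{k\ne j}\ve_k\wp_L(z_j-z_k)(u_j-u_k)-i(c_LJ+\rho_L\bar J),\qquad J=\sum_k\ve_ku_k.
$$
The impulse $J$ is conserved, so the last term is a constant velocity shared by all vortices. We remove it by a change of frame and obtain
\begin{equation}\label{lin}
\dot{\bar u}_j=i\sum_{k\ne j}\ve_k\wp_{n\La}(z_j-z_k)(u_j-u_k).
\end{equation}
From now on, $z_j\in\La\cup(d+\La)$ denote the unperturbed positions at time zero.

\begin{definition}
The lattice $(\La,d)$ is spectrally unstable if, for some $n\ge1$, the system \eqref{lin} has an exponentially growing solution. Otherwise it is spectrally stable.
\end{definition}

\subsection{Statement of the main results}
\begin{theorem}\label{th:1}
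The vortex lattice $(\La,d)$ is spectrally stable if and only if it is a honeycomb. For every other lattice, \eqref{lin} has exponentially growing solutions for all sufficiently large $n$.
\end{theorem}

For the honeycomb we prove more. We measure a perturbation, modulo translations, by
$$
\|u\|^2=\sum|u_j-u_k|^2,
$$
where the sum runs over the $3n^2$ edges of the hexagonal tiling of $\C/n\La$.

\begin{theorem}\label{th:2}
There is an absolute constant $C$ such that, for the honeycomb and for every $n\ge1$, all solutions of \eqref{lin} satisfy
$$
\|u(t)\|\le C\|u(0)\|,\qquad -\infty<t<\infty.
$$
\end{theorem}

For a vortex street, the perturbations of twice the period decide the stability. This is no longer so in our setting, as the next result shows.

\begin{theorem}\label{th:3}
For $n=2$, the system \eqref{lin} has no exponentially growing solution if and only if
\begin{equation}\label{circ}
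|\wp(d)-e_1|=|\wp(d)-e_2|=|\wp(d)-e_3|.
\end{equation}
\end{theorem}

Equivalently, $\wp(d)$ is the circumcenter of the triangle $e_1e_2e_3$. If $\La$ is rectangular, the $e_j$ are collinear, and every offset $d$ is unstable. Whenever they are not collinear, \eqref{circ} has exactly one pair of solutions $\pm d$ modulo $\La$. Thus a two-parameter family survives period doubling, and Theorem \ref{th:1} says that longer periods destabilize all of its members but one.

\medskip
\noindent{\bf Remark:} The classical conditions for streets appear as a limit of \eqref{circ}. Let one period be $\pi$, and let the imaginary part of the other tend to infinity. Then $\wp(d)\to\sin^{-2}d-\frac13$, $e_1\to\frac23$ and $e_2,e_3\to-\frac13$, so that \eqref{circ} becomes $|\cos d|=1$.For $d=x+iy$, this is Maue's condition $\sinh^2y=\sin^2x$. For $x=\pi/2$, it gives von K\'arm\'an's ratio $|y|/\pi=0.2805\ldots$

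\section{Preliminaries}\label{sec:pre}
\subsection{Lattice sums}
We parametrize Bloch waves by $\ka\in\C$, through
$$
\chi_\ka(z)=\exp\big(\rho(\ka\bar z-\bar\ka z)\big).
$$
The unitary character $\chi_\ka$ is trivial on $n\La$ exactly when $\ka\in\frac1n\La$. For $\ka\notin\La$, let
$$
K(z)=\frac{\sigma(z+\ka)}{\sigma(z)\sigma(\ka)}\,e^{-(c\ka+\rho\bar\ka)z},\qquad
\al(\ka)=\frac12\big(\wp(\ka)-Z(\ka)^2\big).
$$
The function $K$ is the one used by Hermite and Kronecker. The second formula below is essentially the one in \cite{T2}.

\begin{lemma}\label{le:sum}
Let $\ka\notin\La$, and let $L$ be a sublattice of finite index in $\La$ on which $\chi_\ka$ is trivial. Then
$$
\sum_{\ga\in\La/L}\chi_\ka(\ga)\wp_L(z-\ga)=-K'(z),\qquad
\sum_{0\ne\ga\in\La/L}\chi_\ka(\ga)\wp_L(\ga)=\al(\ka).
$$
\end{lemma}
\begin{proof}
The quasi-periodicity of $\sigma$ gives $K(z+\ga)=\chi_\ka(\ga)K(z)$. Near the origin,
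$$
K(z)=z^{-1}+Z(\ka)-\al(\ka)z+O(z^2).
$$
So the two sides of the first identity have the same principal parts and the same multipliers. Their difference is entire and bounded, hence constant. This constant is zero, because $\chi_\ka$ is nontrivial on $\La$. Comparing the constant terms at $z=0$ gives the second identity.
\end{proof}

Put $P=\wp(d)$ and $Q=\wp'(d)$, and define
\begin{equation}\label{H}
a=P+\al(\ka),\qquad \be_\pm=-\chi_\ka(\pm d)K'(\mp d),\qquad
H(\ka)=\begin{pmatrix}a&\be_+\\ \be_-&a\end{pmatrix}.
\end{equation}
These functions are real analytic in $\ka\notin\La$. By Lemma \ref{le:sum}, for $\ka\in\frac1n\La\setminus\La$ and $L=n\La$,
\begin{equation}\label{bsum}
\be_\pm(\ka)=\sum_{z\in(\pm d+\La)/L}\chi_\ka(z)\wp_L(z).
\end{equation}
Such $\ka$ are dense. It follows that $H(-\ka)=H(\ka)^T$ and that $|\be_\pm|$ are $\La$-periodic.

Next, $K'/K=Z(z+\ka)-Z(z)$ and $K(z)K(-z)=\wp(\ka)-\wp(z)$. Together with \eqref{add1}, this gives, when $\wp(\ka)\ne P$,
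\begin{equation}\label{bb}
|\be_\pm|=|K(\mp d)|\,|b_\pm|,\qquad \be_+\be_-=(\wp(\ka)-P)\,b_+b_-,
\end{equation}
where
\begin{equation}\label{b}
b_\pm=Z(\ka\mp d)\pm Z(d)=Z(\ka)+\frac{\wp'(\ka)\pm Q}{2(\wp(\ka)-P)}.
\end{equation}

\subsection{The Bloch reduction}
Let $L=n\La$. Comparing principal parts and constant terms, we find
$$
\sum_{\ga\in\La/L}\wp_L(z+\ga)=\wp(z)+\sum_{0\ne\ga\in\La/L}\wp_L(\ga).
$$
Hence $\sum_{k\ne j}\ve_k\wp_L(z_j-z_k)=-\ve_jP$. In terms of $\mu_j=\ve_ju_j$, the system \eqref{lin} becomes
$$
\ve_j\dot{\bar\mu}_j=-i\Big(P\mu_j+\sum_{k\ne j}\wp_L(z_j-z_k)\mu_k\Big).
$$
For $\ka\in\frac1n\La$, introduce
$$
m_\pm(\ka)=\frac1n\sum_{\ve_j=\pm1}\mu_j\overline{\chi_\ka(z_j)},\qquad
m=\begin{pmatrix}m_+\\m_-\end{pmatrix},\qquad v(\ka)=\overline{m(-\ka)}.
$$
With $S=\operatorname{diag}(1,-1)$, Lemma \ref{le:sum} and \eqref{bsum} yield
\begin{equation}\label{mv}
\dot m=iSH^*v,\qquad \dot v=-iSHm,\qquad \ka\notin\La.
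\end{equation}
The remaining mode $\ka=0$ consists of the $\La$-periodic perturbations. For these, the right side of \eqref{lin} does not depend on $j$. So this mode produces at most a uniform drift, and $m_+(0)+m_-(0)$ is constant in time.

\begin{proposition}\label{pr:crit}
The system \eqref{lin} has no exponentially growing solution if and only if
\begin{equation}\label{N}
|\be_+|^2+|\be_-|^2\ge2|a|^2+2|a^2-\be_+\be_-|
\end{equation}
for all $\ka\in\frac1n\La\setminus\La$. At a point where $|\be_+|=|\be_-|$, the inequality \eqref{N} holds if and only if $a^2$ and $\be_+\be_--a^2$ lie on a common closed ray from the origin.
\end{proposition}
\begin{proof}
The generator of \eqref{lin} is conjugate linear, so its spectrum, as a real matrix, is symmetric about the origin. Its square is complex linear. The square vanishes on the mode $\ka=0$, and by \eqref{mv} it acts on the other modes as $M=SH^*SH$.

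Thus there is no exponential growth exactly when all these matrices have their eigenvalues in $(-\infty,0]$. Now
$$
\tr M=2|a|^2-|\be_+|^2-|\be_-|^2,\qquad \det M=|a^2-\be_+\be_-|^2,
$$
so the condition is $-\tr M\ge2\sqrt{\det M}$, which is \eqref{N}. If $|\be_+|=|\be_-|$, it reads $|\be_+\be_-|\ge|a^2|+|\be_+\be_--a^2|$. This is the case of equality in the triangle inequality.
\end{proof}

\section{Linear stability of the honeycomb: proof of Theorem \ref{th:2}}\label{sec:st}
Let $\cE=\Zz+\xi\Zz$. After a similarity and a rescaling of time, we may take $\La=3\cE$ and $d=i\sqrt3$. The vortices, together with the centers of the hexagons, form the lattice
$$
\La_1=\La\cup(d+\La)\cup(-d+\La)=i\sqrt3\,\cE.
$$
The point $1$ is the center of a triangle of $\La_1$, and $\cE=\La_1\cup(1+\La_1)\cup(-1+\La_1)$.

\emph{Throughout this section, $\wp,\zeta,Z,\rho,\al$ refer to $\La_1$.} The symbols $\chi_\ka,a,\be_\pm,H$ keep their previous meaning. For $k\in\Zz/3\Zz$, we use the notation
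$$
z=\frac\ka3,\qquad Z_k=Z(z+k),\qquad \al_k=\al(z+k),\qquad \ell_k=(1,\xi^{-k}).
$$
Note that $\ka\notin\La$ means $z\notin\cE$. The proof rests on two propositions.

\begin{proposition}\label{pr:alg}
For $z\notin\cE$, the numbers $Z_0,Z_1,Z_2$ are distinct, and
$$
H(\ka)=\frac13\sum_k\al_k\,\ell_k^*\ell_k,\qquad \al_k+\al_{k+1}=-Z_kZ_{k+1}.
$$
\end{proposition}

The second one says that the origin lies in the triangle $Z_0Z_1Z_2$.

\begin{proposition}\label{pr:bar}
There is a continuous, even, $\La_1$-periodic function $\tau>0$ on $\C\setminus\cE$ such that
\begin{equation}\label{bar}
\sum_k\tau(z+k)Z_k=0.
\end{equation}
Moreover, $\tau(z)\asymp|z|^2$ near $0$, and $\tau(z)\asymp1$ near $\pm1$.
\end{proposition}

Here $\asymp$ means that the ratio lies between two positive constants. We first derive Theorem \ref{th:2} from these statements. Define
$$
w=\tau|Z|^2,\qquad N(\ka)=\sum_kw(z+k)\,\ell_k^*\ell_k.
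$$

\medskip
\noindent{\it Conservation.} We have $|\ell_jS\ell_k^*|^2=|1-\xi^{k-j}|^2$, which is $3$ for $j\ne k$ and $0$ for $j=k$. By Proposition \ref{pr:alg} and the complex conjugate of \eqref{bar},
$$
\tr(SH\,SN)=\sum_kw(z+k)(\al_{k+1}+\al_{k+2})=-Z_0Z_1Z_2\sum_k\tau(z+k)\bar Z_k=0.
$$
The matrices $SH$ and $SN$ are traceless, and traceless $2\times2$ matrices satisfy $AB+BA=\tr(AB)I$. Therefore $HSN+NSH=0$, and \eqref{mv} gives
$$
\frac d{dt}\big(m^*Nm+v^*Nv\big)=2\re\big(-i\,v^*(HSN+NSH)m\big)=0.
$$

Put $q(\ka)=m(\ka)^*N(\ka)m(\ka)$. Since $\chi_3(d)=\xi$, we have $\ell_km(\ka)=\ell_0m(\ka+3k)$. Both $\ell_0m(\ka)$ and $w(\ka/3)$ are $3\La_1$-periodic, and $0,3,6$ represent $\La/3\La_1$. Hence $q$ is $\La$-periodic. Since $w$ is even, $v^*Nv=q(-\ka)$. We conclude that
$$
\mathcal N(u)=|m_+(0)+m_-(0)|^2+\sum_{0\ne\ka\in\frac1n\La/\La}q(\ka)
$$
is conserved.

\medskip
\noindent{\it Coercivity.} The nearest neighbors of the vortex at the origin are at $\xi^ld$, $l=0,1,2$. By Parseval's identity,
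\begin{equation}\label{par}
\|u\|^2=\sum_{\ka\in\frac1n\La/\La}\ \sum_{l=0}^2\big|m_+(\ka)+\chi_\ka(\xi^ld)m_-(\ka)\big|^2.
\end{equation}
We choose the representatives $\ka$ in the closed hexagonal cell of $\La$ centered at $0$, and compare the inner sum in \eqref{par} with $m^*Nm$.

For $\ka\ne0$, both forms are continuous in $\ka$ and positive definite. Indeed, the differences of the points $\xi^ld$ generate $\La$, so the numbers $\chi_\ka(\xi^ld)$ are not all equal. As for $N$, at most one $Z_k$ vanishes, and any two of the $\ell_k$ are linearly independent.

Near $\ka=0$, both forms are comparable to
$$
|m_++m_-|^2+|\ka|^2|m|^2.
$$
For \eqref{par}, this follows from Taylor's formula and $\sum_l\xi^ld=0$. For $N$, note that $Z(z)\sim1/z$, while \eqref{hex}, applied to $(\La_1,1)$, gives $Z(z\pm1)=-\rho\bar z+O(|z|^2)$. Proposition \ref{pr:bar} then shows that $w(z)\asymp1$ and $w(z\pm1)\asymp|z|^2$.

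By compactness, the two forms are comparable on the whole punctured cell. Neither depends on $n$. Thus $\mathcal N(u)\asymp\|u\|^2$ with absolute constants, and Theorem \ref{th:2} follows.

\subsection{Proof of Proposition \ref{pr:alg}}
Since $|\La|=3|\La_1|$, the character $\chi_\ka$ has the parameter $z=\ka/3$ with respect to $\La_1$. Let $\ka\in\frac1n\La\setminus\La$. We apply Lemma \ref{le:sum} to $n\La\subset\La_1$, and split the sum into the three cosets of $\La$. In view of \eqref{bsum} and $P=0$, this gives $\al_0=a+\be_++\be_-$.

Replacing $\ka$ by $\ka+3k$ and using $\chi_3(d)=\xi$, we get
$$
\al_k=a+\xi^k\be_++\xi^{-k}\be_-.
$$
This is the formula for $H$, and it extends to all $\ka\notin\La$ by continuity.

By \eqref{hex}, $Z(1)=\wp(1)=0$. So \eqref{add2} gives $(Z_{k+1}-Z_k)^2=\wp(z+k)+\wp(z+k+1)$, which is the identity $\al_k+\al_{k+1}=-Z_kZ_{k+1}$.

Finally, let $R=\wp'(1)$. This number is real, since $\bar\La_1=\La_1$, and nonzero, since $1$ is not a half-period. By \eqref{add1},
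\begin{equation}\label{F}
2\wp Z_0=F-\wp',\qquad 2\wp Z_{\pm1}=F\mp R,\qquad\text{where } F=\wp'+2\wp Z
\end{equation}
and all functions are evaluated at $z$. Thus $Z_1\ne Z_{-1}$. Replacing $z$ by $z\pm1$ takes care of the other two pairs.

\subsection{Proof of Proposition \ref{pr:bar}}
Let $\Theta=\im\wp'$ and $\Psi=\im F$. We will show that $\tau=\Psi/\Theta$ has the required properties. It is clearly even and $\La_1$-periodic.

The functions $\wp'$ and $F$ are $\La_1$-periodic, are invariant under $z\mapsto\xi z$, and commute with complex conjugation. Consider the tiling by unit equilateral triangles with vertex set $\cE$. Each of its lines passes through a point of $\La_1$, in one of the directions $1,\xi,\xi^2$. Hence $\Theta$ and $\Psi$ are odd under the reflection in any of these lines, and in particular they vanish there. It is therefore enough to work in the open triangle $T$ with vertices $0$, $1$ and $e^{i\pi/3}$.

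Since $\bar\partial Z=-\rho$, we have
\begin{equation}\label{lap}
\Delta\Theta=0,\qquad -\Delta\Psi=8\rho\,\Theta\qquad\text{in }T.
\end{equation}
The only singular point in $\bar T$ is the origin. There $\wp=z^{-2}+O(z^4)$ and $Z=z^{-1}-\rho\bar z+O(z^5)$. With $z=re^{i\vartheta}$, it follows that
$$
\Theta-2r^{-3}\sin3\vartheta\qquad\text{and}\qquad\Psi-2\rho\,r^{-1}\sin3\vartheta
$$
are real analytic near $0$. They vanish on the three lines through the origin, so they are divisible by $\im z^3=r^3\sin3\vartheta$. Consequently,
\begin{equation}\label{orig}
\Theta=2r^{-3}\sin3\vartheta\,(1+O(r^6)),\qquad \Psi=2\rho\,r^{-1}\sin3\vartheta\,(1+O(r^4)).
\end{equation}
In particular, both functions are positive in $T$ near the origin.

The maximum principle, applied to \eqref{lap}, now gives first $\Theta>0$ and then $\Psi>0$ in $T$. By Hopf's lemma, both functions have positive inner normal derivatives on the open sides of $T$. Hence $\tau$ extends to a positive continuous function on $\C\setminus\cE$. By \eqref{orig}, $\tau\sim\rho|z|^2$ at the origin.

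Near $z=1$, the functions $\Theta,\Psi$ are real analytic and vanish on three lines, so they are $O(h)$, where $h=|\im(z-1)^3|$. Consider a small circular sector of $T$ with vertex $1$. On its arc, both functions are bounded below by a positive multiple of $h$, by positivity and Hopf's lemma. Since $h$ is harmonic in the sector and vanishes on its straight sides, the bound persists inside. Thus $\tau\asymp1$ near $1$, and by evenness near $-1$.

It remains to prove \eqref{bar}. By continuity, we may assume that $z$ is not on a line of the tiling. Then $\wp'(z)$ is not real, and \eqref{F} shows that $Z_0,Z_1,Z_2$ are not collinear. So there are unique real numbers $\tau_k$ with
$$
\sum_k\tau_k=1,\qquad \sum_k\tau_kZ_k=0.
$$
Multiply the second equation by $2\wp(z)$ and take imaginary parts. By \eqref{F}, we get $\Psi-\tau_0\Theta=0$, that is $\tau_0=\tau(z)$. The same argument at $z+k$ gives $\tau_k=\tau(z+k)$, and the proof is complete.

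\section{Instability of the other lattices: proof of Theorem \ref{th:1} and Theorem \ref{th:3}}\label{sec:un}
We return to a general pair $(\La,d)$ and to the notation of Section \ref{sec:pre}. Let $\{j,k,l\}=\{1,2,3\}$.

We begin with Theorem \ref{th:3}. For $n=2$, the Bloch parameters to be examined are the half-periods. Since $-\om_j\equiv\om_j$, we have $|\be_+|=|\be_-|$ at $\ka=\om_j$. Also $Z(\om_j)=\wp'(\om_j)=0$. Thus \eqref{H}, \eqref{bb} and \eqref{b} give
$$
a=P-\frac{e_k+e_l}2,\qquad \be_+\be_-=\frac{Q^2}{4(P-e_j)}=(P-e_k)(P-e_l).
$$
The last expression remains valid for $P=e_j$, by continuity in $d$. It follows that $\be_+\be_--a^2=-(e_k-e_l)^2/4$.

By Proposition \ref{pr:crit}, the inequality \eqref{N} holds at $\om_j$ exactly when $a/(e_k-e_l)$ is purely imaginary. This means $|P-e_k|=|P-e_l|$, and Theorem \ref{th:3} is proved.

For Theorem \ref{th:1}, the main step is the following rigidity statement.

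\begin{proposition}\label{pr:rig}
If \eqref{N} holds for all $\ka\notin\La$, then $|e_j-e_k|=|e_j-e_l|$ for each $j$.
\end{proposition}

Granting this, suppose that \eqref{N} holds for all $\ka\notin\La$. Then the triangle $e_1e_2e_3$ is equilateral with centroid $0$, so $g_2=0$. By Theorem \ref{th:3}, its circumcenter is $\wp(d)$, so $\wp(d)=0$. Thus $(\La,d)$ is a honeycomb.

For any other lattice, \eqref{N} therefore fails on a nonempty open set. This set meets $\frac1n\La$ for all large $n$, and Proposition \ref{pr:crit} yields the growing solutions. Together with Theorem \ref{th:2}, this proves Theorem \ref{th:1}.

\subsection{Proof of Proposition \ref{pr:rig}}
By Theorem \ref{th:3}, the relation \eqref{circ} holds. Hence $e_1,e_2,e_3$ are not collinear, and $P$ is different from each of them. In particular, $Q\ne0$ and $d\not\equiv-d$.

Fix $j$. Near $\om_j$, the functions $\be_\pm$ do not vanish, and $\log|\be_+/\be_-|$ is real analytic and odd about $\om_j$. So it has a zero on every small circle around $\om_j$. By the curve selection lemma, it vanishes along a nonconstant real analytic arc $\ka(s)$ with $\ka(0)=\om_j$. By Proposition \ref{pr:crit}, we have on this arc
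\begin{equation}\label{two}
|\be_+|=|\be_-|,\qquad \im\frac{a^2}{\be_+\be_-}=0.
\end{equation}
We will show that these two equations force the arc to be straight.

Extend $\ka(s)$ holomorphically to complex $s$ near $0$. For a meromorphic germ $f$, put $\wt f(s)=\overline{f(\bar s)}$, and let $f'$ be its derivative in $s$. Define
$$
X=\wp(\ka),\qquad Y=\wp'(\ka),\qquad p=\zeta(\ka)-c\ka-\rho\wt\ka,
$$
so that $p=Z(\ka)$ for real $s$. We work in the field of germs
$$
\cK=\C(X,Y,p,\wt X,\wt Y,\wt p\,).
$$
It contains
$$
a=P+\frac{X-p^2}2,\qquad h_\pm=\frac{Y\pm Q}{2(X-P)},\qquad b_\pm=p+h_\pm,\qquad g_\pm=h_\pm\mp Z(d).
$$
By \eqref{add1}, $g_\pm$ is the elliptic function $Z(\ka\mp d)-Z(\ka)$, whose poles are at $0$ and $\pm d$. By \eqref{bb}, the second equation in \eqref{two} says that
\begin{equation}\label{phi}
\phi=\wt\phi,\qquad\text{where }\phi=\frac{a^2}{(X-P)b_+b_-}.
\end{equation}
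As a rational function of $p$, the expression $\phi$ is asymptotic to $p^2/(4(X-P))$ when $p\to\infty$.

\begin{lemma}\label{le:td}
The transcendence degree of $\cK$ over $\C$ is at most two.
\end{lemma}
\begin{proof}
Suppose not. Let $\mathcal F=\C(X,Y)$, $\wt{\mathcal F}=\C(\wt X,\wt Y)$, and let $\cK_0$ be the field generated by both. By \eqref{phi}, $p$ is algebraic over $\cK_0(\wt p\,)$, and $\wt p$ is algebraic over $\cK_0(p)$. So $X,\wt X$ must be algebraically independent, and each of $p,\wt p$ must be transcendental over $\cK_0$. In particular, $a\ne0$ and $\mathcal F\cap\wt{\mathcal F}=\C$.

From the definition of $K$, for real $s$,
$$
\frac d{ds}\log|K(\mp d)|^2=g_\pm\ka'+\wt g_\pm\wt\ka'.
$$
Also $(g_++g_-)\ka'=X'/(X-P)$. Put
$$
D_\pm=\frac{a'}a-\frac{b_\pm'}{b_\pm}-g_\pm\ka'.
$$
Taking logarithmic derivatives in \eqref{phi} and in the first equation of \eqref{two}, we get $D_++D_-=\wt D_++\wt D_-$ and $D_++\wt D_+=D_-+\wt D_-$. Thus
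\begin{equation}\label{DD}
D_+-\wt D_-=0,\qquad D_--\wt D_+=0.
\end{equation}
Now
$$
p'=-(X+c)\ka'-\rho\wt\ka',\quad a'=\tfrac12Y\ka'-pp',\quad b_\pm'=-(X_\pm+c)\ka'-\rho\wt\ka',
$$
where $X_\pm=\wp(\ka\mp d)=h_\pm^2-X-P$ are nonconstant elements of $\mathcal F$. Hence \eqref{DD} is a homogeneous linear system for $(\ka',\wt\ka')\ne0$, with coefficients in $\cK$. Its determinant must vanish.

The extension $\cK/\cK_0$ is a function field in one variable. We evaluate the determinant at one of its places where $p$ has a pole. There the coefficients of $a'/a$ and $b_\pm'/b_\pm$ vanish, so $D_\pm$ reduces to $-g_\pm\ka'$. Moreover, $\wt\phi=\phi$ has a pole at this place, which leaves two possibilities.

\smallskip
{\it Case 1: $\wt p$ has a pole.} Then $\wt D_\pm$ reduces to $-\wt g_\pm\wt\ka'$, and the vanishing of the determinant gives $g_+/g_-=\wt g_-/\wt g_+$. So $g_+/g_-$ belongs to $\mathcal F\cap\wt{\mathcal F}=\C$. This is impossible, since $g_+$ has a pole at $d$ and $g_-$ does not.

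\smallskip
{\it Case 2: one of $\wt b_\pm$ vanishes.} By symmetry, let it be $\wt b_+$. At this place, $\wt p$ takes the value $-\wt h_+$. Hence $\wt b_-$ and $\wt a$ take the nonzero values $-\bar Q/(\wt X-\bar P)$ and $(\bar P-\wt X_+)/2$. We multiply the second equation in \eqref{DD} by $\wt b_+$. Up to sign, the two linear forms then reduce to
$$
(g_++A)\ka'+B\wt\ka',\qquad \rho\ka'+(\wt X_++\bar c)\wt\ka',
$$
with $A,B\in\wt{\mathcal F}$. Thus $(g_++A)(\wt X_++\bar c)=\rho B$, and $g_+\in\wt{\mathcal F}$. This is again impossible, since $g_+$ is a nonconstant element of $\mathcal F$.
\end{proof}

The next lemma is a special case of the functional transcendence theory of Ax, \cite{Ax}, and Brownawell and Kubota, \cite{BK}. We give a direct proof, using Ax's device of closed differential forms.

\begin{lemma}\label{le:line}
The arc $\ka(s)$ lies on a straight line.
\end{lemma}
\begin{proof}
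Let $W$ be a smooth projective curve or surface with function field $\cK$. The pairs $(X,Y)$ and $(\wt X,\wt Y)$ define rational maps $\pi_1:W\to\C/\La$ and $\pi_2:W\to\C/\bar\La$. These maps are regular, since their targets are elliptic curves. So $\theta_1=dX/Y$ and $\theta_2=d\wt X/\wt Y$ are holomorphic forms on $W$. Consider the closed rational forms
$$
\eta_1=dp+(X+c)\theta_1+\rho\theta_2,\qquad \eta_2=d\wt p+(\wt X+\bar c)\theta_2+\rho\theta_1.
$$
Both lie in the kernel of the nonzero $\cK$-linear map from rational $1$-forms to germs given by $df\mapsto f'$. By Lemma \ref{le:td}, this kernel has dimension at most one.

If $\eta_2\ne0$, then $\eta_1=f\eta_2$ with $f\in\cK$. Since the forms are closed, $df\wedge\eta_2=0$. So $df$ is a multiple of $\eta_2$, whence $f'=0$ and $f$ is constant. Whether or not $\eta_2$ vanishes, we obtain $c_1\eta_1+c_2\eta_2=0$ for some constants $(c_1,c_2)\ne0$.

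On the complement of a divisor in $W$, define the smooth function
$$
\Phi=c_1(p-Z_\La\circ\pi_1)+c_2(\wt p-Z_{\bar\La}\circ\pi_2).
$$
We have $d(Z_\La\circ\pi_1)=-(X+c)\theta_1-\rho\bar\theta_1$, and similarly for $\pi_2$. Therefore
$$
d\Phi=-\rho(c_1\theta_2+c_2\theta_1)+\rho(c_1\bar\theta_1+c_2\bar\theta_2).
$$
The right side is the sum of a closed holomorphic form and a closed antiholomorphic form on all of $W$. As a divisor does not locally disconnect $W$, the function $\Phi$ extends to a pluriharmonic function on $W$. By compactness it is constant, and so $c_1\theta_2+c_2\theta_1=0$. This gives $c_1\wt\ka'+c_2\ka'=0$, which proves the lemma.
\end{proof}

We can now finish the proof of Proposition \ref{pr:rig}. By Lemma \ref{le:line}, we may replace the arc by $\ka(s)=\om_j+e^{i\vartheta}s$, for some real $\vartheta$. All the functions above are then meromorphic in the whole $s$-plane, and \eqref{phi} holds everywhere. Explicitly,
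$$
p(s)=Z(\ka(s))-2i\rho e^{-i\vartheta}\im s,\qquad
\wt p(s)=\overline{Z(\ka(\bar s))}-2i\rho e^{i\vartheta}\im s.
$$
Since $\C/\La$ is a compact group, there are real numbers $T_\nu\to\infty$ such that $ie^{i\vartheta}T_\nu\to0$ modulo $\La$. Fix a generic $s$, and evaluate \eqref{phi} at $s+iT_\nu$. The values of $X,Y,\wt X,\wt Y$ converge to their values at $s$, while
$$
\frac p{T_\nu}\to-2i\rho e^{-i\vartheta},\qquad \frac{\wt p}{T_\nu}\to-2i\rho e^{i\vartheta}.
$$
Dividing \eqref{phi} by $T_\nu^2$ and passing to the limit, we find that $f=e^{2i\vartheta}(X-P)$ satisfies $f=\wt f$.

Hence the set of finite critical values of $f$ is invariant under complex conjugation. These values are the three numbers $e^{2i\vartheta}(e_r-P)$, $r=1,2,3$. The one with $r=j$ equals $f(0)$, so it is real. The other two cannot both be real, because $e_1,e_2,e_3$ are not collinear. They are therefore conjugate to each other, and $|e_j-e_k|=|e_j-e_l|$. This proves Proposition \ref{pr:rig}.

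\end{document}
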